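\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tilting bundles adapted to contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective toric surface has a tilting bundle $T$ with $\Ext^{>0}(T,T\otimes L)=0$ for all nef line bundles $L$. This gives the vector bundle form of King's conjecture for all smooth semiprojective toric varieties whose core is an irreducible surface. The same method produces tilting bundles on flips of blowups of projective space.
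\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

King \cite{King} conjectured that every smooth complete toric variety has a tilting bundle that is a sum of line bundles. This fails even for surfaces \cite{HP06} and for Fano varieties \cite{Efimov}. The resolutions of Hanlon, Hicks and Lazarev \cite{HHL}, for which Borisov and Han \cite{BH} gave a short proof, show that the Thomsen--Bondal line bundles always generate the derived category. For a semiprojective toric variety, that is, one projective over an affine toric variety, they form a tilting object of the larger Cox category \cite{BBB+}. It is not known whether the variety itself has a tilting bundle once summands of higher rank are allowed.

\smallskip

Such bundles exist on rational surfaces \cite{HP14}, and Bakhtary \cite{Bak} recently showed that they survive blowups whose centers have tilting bundles. These constructions keep the pullback of an earlier tilting bundle as a summand. They are therefore adapted to one chain of contractions, and usually not to any other. This is an obstacle in two situations. A tilting bundle on a semiprojective variety must be compatible with the contractions over all points of the affine base at once. A tilting bundle that is to be carried across a flip must be compatible with the flipping contraction.

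\smallskip

In this paper we construct bundles with both kinds of compatibility. The first result treats all contractions of a toric surface simultaneously.

\smallskip\noindent
{\bf Theorem \ref{thm-1}.}
Every smooth projective toric surface has a tilting bundle $T$ such that $\Ext^{>0}(T,T\otimes L)=0$ for every nef line bundle $L$.

\smallskip

It follows that a smooth semiprojective toric variety of any dimension and Picard rank has a tilting bundle whenever its core, the union of its complete orbit closures, is an irreducible surface, see Theorem \ref{thm-2}. The second result concerns flips.

\smallskip\noindent
{\bf Theorem \ref{thm-3}.}
Let $X\to\P^n$, $n\geq3$, be a composition of blowups along smooth centers that have tilting bundles. Let $X^+$ be a projective variety obtained from $X$ by flipping disjoint smooth rational curves with normal bundle $\O(-1)^{n-1}$. Suppose that each curve embeds into $\P^n$ and is not contained in the exceptional locus. Then $X^+$ has a tilting bundle.

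\smallskip

These results fall short of the general problem, which remains open for projective toric varieties of dimension at least three.

\smallskip

The paper is organized as follows. Section \ref{sec-gluing} recalls how to glue a tilting bundle from a semiorthogonal decomposition. The new ingredient is the choice of the decomposition and of the shifts. In Section \ref{sec-surfaces} we cut the fan of a surface by a general line and shift the line bundles on one side of it by one degree. The vanishing then has to be checked on the other side only, where it is a count of lattice points. In Section \ref{sec-flips} we insert the new components of each blowup between the structure sheaf and the remaining old components.

\smallskip

We close with a discussion of earlier work. The gluing construction is due to Liu, Vit\'oria and Yang \cite{LVY}, the criterion for its output to be locally free is from \cite{Bak}, and universal extensions are used as in \cite{HP14}. Van den Bergh \cite{VdB} constructed tilting bundles when the fibers over the affine base are curves. Toda and Uehara \cite{TU} treated two-dimensional fibers, assuming $R^2f_*L^{-1}=0$ for an ample globally generated $L$, a condition that most toric surfaces do not satisfy. Hanihara and Nakajima \cite{HN} treated Calabi--Yau total spaces over products of projective spaces, Hirzebruch surfaces and some stacks. Line bundles along chains of negative curves, as in Lemma \ref{lem-lower}, were studied by Hille and Ploog \cite{HPl}.

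\section{Gluing tilting bundles}\label{sec-gluing}

We work over $\C$. In this section $X$ is a smooth projective variety of dimension $n$ and $D(X)$ is its bounded derived category. All functors, including duals and restrictions, are derived. We write $D^{\leq a}$ for the complexes with no cohomology sheaves above degree $a$. Thus $V$ is a vector bundle if and only if both $V$ and $V^\vee$ lie in $D^{\leq0}$.

An object $P$ is \textit{pretilting} if $\Hom^{>0}(P,P)=0$. A \textit{tilting bundle} is a pretilting vector bundle that generates $D(X)$. In a semiorthogonal decomposition $\langle\mathcal A,\mathcal B\rangle$ there are no morphisms from $\mathcal B$ to $\mathcal A$.

\subsection{Ladders}

\begin{definition}
A \textit{ladder} is a sequence of pretilting objects $F_0,\dots,F_s$ whose thick closures $\mathcal A_i$ form a semiorthogonal decomposition
$$D(X)=\langle\mathcal A_s,\dots,\mathcal A_0\rangle.$$
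We denote by $E_i$ the right mutation of $F_i$ through $\mathcal P_i=\langle\mathcal A_{i-1},\dots,\mathcal A_0\rangle$. It is defined by a triangle
\begin{equation}\label{eq-mutation}
K_i\to E_i\to F_i,\qquad K_i\in\mathcal P_i,\quad \Hom^*(E_i,\mathcal P_i)=0.
\end{equation}
The ladder is \textit{regular} if $F_i$ and $E_i^\vee$ lie in $D^{\leq0}$ for all $i$.
\end{definition}

\begin{lemma}\label{lem-serre}
The object $E_i\otimes\omega_X[n]$ is the image of $F_i$ under the Serre functor of $\langle\mathcal A_s,\dots,\mathcal A_i\rangle$.
\end{lemma}
\begin{proof}
This category is $\mathcal P_i^\perp$, which contains $E_i\otimes\omega_X[n]$ by Serre duality. For $W\in\mathcal P_i^\perp$ we have $\Hom(W,E_i\otimes\omega_X[n])=\Hom(E_i,W)^*=\Hom(F_i,W)^*$.
\end{proof}

The next statement is an iteration of \cite[Theorem 3.1]{Bak}. We recall the proof because we need the two triangles.

\begin{proposition}\label{prop-gluing}
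A regular ladder gives a tilting bundle $V_0\oplus\dots\oplus V_s$ with $V_0=F_0$, together with triangles
\begin{equation}\label{eq-triangles}
A_i\to V_i\to F_i,\qquad E_i\to V_i\to B_i.
\end{equation}
Here $A_i$ and $B_i$ are bounded complexes, in degrees $\leq0$ and $\geq0$ respectively, whose terms are summands of sums of $V_0,\dots,V_{i-1}$.
\end{proposition}
\begin{proof}
Suppose that $P=V_0\oplus\dots\oplus V_{i-1}$ is a pretilting bundle generating $\mathcal P_i$. Then $K_i$ is represented by a bounded complex of summands of sums of $P$. Let $K_+$ be its subcomplex of terms of degree $\geq1$, and put
$$A_i=K_i/K_+,\qquad B_i=K_+[1],\qquad V_i=\operatorname{Cone}(K_+\to E_i).$$
The octahedral axiom gives \eqref{eq-triangles}. The first triangle shows $V_i\in D^{\leq0}$ and the second shows $V_i^\vee\in D^{\leq0}$, so $V_i$ is a bundle.

We have $\Hom^{>0}(P,V_i)=\Hom^{>0}(P,A_i)=0$ and $\Hom^{>0}(V_i,P)=\Hom^{>0}(B_i,P)=0$. The latter implies $\Hom^{>0}(V_i,A_i)=0$. Since
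$$\Hom^*(V_i,F_i)=\Hom^*(E_i,F_i)=\Hom^*(F_i,F_i),$$
we get $\Hom^{>0}(V_i,V_i)=0$. Finally $P\oplus V_i$ generates $\mathcal P_{i+1}$.
\end{proof}

\subsection{Universal extensions}

\begin{lemma}\label{lem-extension}
Let $W_0,\dots,W_r$ be pretilting sheaves. Suppose that $\Hom^*(W_a,W_b)=0$ and $\Ext^{\geq2}(W_b,W_a)=0$ for all $a<b$. Then their thick closure is generated by a pretilting sheaf which is an iterated extension of the $W_a$ and has $W_r$ as a summand.
\end{lemma}
\begin{proof}
Let $P$ be such a sheaf for $W_0,\dots,W_{r-1}$, and form the universal extension
$$0\to P\to P'\to \Ext^1(W_r,P)\otimes W_r\to0.$$
Then $\Ext^{>0}(W_r,P')=0$. The groups $\Ext^{>0}(P,P')$ and $\Ext^{>0}(P',W_r)$ vanish because $\Hom^*(P,W_r)=0$. Hence $\Ext^{>0}(P',P')=0$, and $P'\oplus W_r$ is the required sheaf.
\end{proof}

\section{Tilting bundles on toric surfaces}\label{sec-surfaces}

Let $S$ be a smooth projective toric surface. A nef line bundle $L$ on $S$ is globally generated and has no higher cohomology \cite[Theorems 6.3.12 and 9.2.3]{CLS}. We define the bundle $M_L$ by
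\begin{equation}\label{eq-syzygy}
0\to M_L\to H^0(L)\otimes\O\to L\to0.
\end{equation}
For a pretilting bundle $T$, this sequence gives
\begin{equation}\label{eq-shift}
\Ext^2(T,T\otimes L)=0,\qquad \Ext^1(T,T\otimes L)\cong\Ext^2(T,T\otimes M_L).
\end{equation}

\subsection{Reduction to the first summand}

\begin{proposition}\label{prop-first}
Let $F_0,\dots,F_s$ be a regular ladder on $S$ such that
\begin{equation}\label{eq-strict}
F_i\in D^{\leq-1}\quad\text{and}\quad \mathcal H^0(E_i^\vee)\text{ is a torsion sheaf}\qquad\text{for all }i\geq1.
\end{equation}
Let $T$ be the associated tilting bundle, and let $M$ be a vector bundle with $\Ext^2(F_0,F_0\otimes M)=0$. Then $\Ext^2(T,T\otimes M)=0$.
\end{proposition}
\begin{proof}
A torsion sheaf on a surface has no $H^2$. Therefore \eqref{eq-strict} implies
$$\Hom^{\geq2}(W,F_i\otimes M)=0=\Hom^{\geq2}(E_i,W\otimes M)$$
for every bundle $W$ and every $i\geq1$. The first triangle of \eqref{eq-triangles} and induction on $i$ give $\Hom^{\geq2}(V_0,V_i\otimes M)=0$. Thus $\Hom^{\geq2}(V_0,T\otimes M)=0$. The second triangle and another induction give $\Hom^{\geq2}(V_i,T\otimes M)=0$ for all $i$.
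\end{proof}

\subsection{Cutting the fan in half}

Choose a linear function $h$ that vanishes on no ray of the fan. Number the ray generators $v_1,\dots,v_N$ cyclically so that $h$ is positive on $v_1,\dots,v_j$ and negative on $v_{j+1},\dots,v_N$. Completeness gives $1\leq j\leq N-1$. Let $D_k$ be the curve of $v_k$, and put
$$L_k=\O(-D_1-\dots-D_k),\qquad 0\leq k\leq N-1.$$
The sequence $(L_{N-1},\dots,L_1,L_0)$ is the standard full exceptional collection on $S$, see \cite{Hille,HP11}.

\begin{lemma}\label{lem-upper}
The category $\langle L_j,\dots,L_0\rangle$ is generated by a pretilting bundle $P$ that is an iterated extension of $L_0,\dots,L_j$ and has $L_j$ as a summand. Any such $P$ satisfies $\Ext^2(P,P\otimes M_L)=0$ for all nef $L$.
\end{lemma}
\begin{proof}
An effective divisor $C$ has $H^2(\O(C))=H^0(\omega_S(-C))^*=0$, so Lemma \ref{lem-extension} provides $P$. The bundle $P^\vee\otimes P$ is filtered by $\O$ and by the line bundles $\O(\pm C)$, where $C=D_a+\dots+D_b$ and $1\leq a\leq b\leq j$.

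By \eqref{eq-syzygy} we have $H^2(M_L)=0$, and hence its quotient $H^2(M_L(C))$ vanishes too. Since $H^2(\O(-C))=0$, the group $H^2(M_L(-C))$ is a quotient of $H^1(L(-C))$. So it remains to prove that $H^0(L)\to H^0(L|_C)$ is onto.

The curve $C$ is a chain of rational curves on which $L$ has nonnegative degrees, so $h^0(L|_C)=L\cdot C+1$. The faces of the possibly degenerate polygon of $L$ with normals $v_a,\dots,v_b$ form a path of lattice length $L\cdot C$. Its edges are nonnegative multiples of $v_a,\dots,v_b$ rotated by a right angle, so their directions lie in an open half-plane. The path therefore passes through $L\cdot C+1$ distinct lattice points. The corresponding sections are nonzero on $C$ and have distinct torus weights, so their restrictions form a basis.
\end{proof}

We now turn to the other half. For $j+2\leq k\leq N-1$, applying $h$ to the relation $v_{k-1}+v_{k+1}=-D_k^2\,v_k$ shows that $D_k^2<0$.

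\begin{lemma}\label{lem-lower}
Suppose that $D_k^2\leq-2$ for $j+2\leq k\leq N-1$. Then
$$P,\ L_{j+1}[1],\ \dots,\ L_{N-1}[1]$$
is a regular ladder satisfying \eqref{eq-strict}.
\end{lemma}
\begin{proof}
For $k>j$ let $J_k$ be the left mutation of $L_k$ through $\mathcal N=\langle L_{N-1},\dots,L_{k+1}\rangle$. It is the image of $L_k$ under the Serre functor of $\langle\mathcal N,L_k\rangle$. The $J_k$ form the dual collection: $\Hom^*(L_l,J_k)$ is $\C$ in degree zero if $l=k$, and vanishes otherwise.

We show by descending induction that $J_k$ is a sheaf of homological dimension at most one. First, $J_{N-1}=L_{N-1}$. Let $j<k\leq N-2$ and put $D=D_{k+1}$. Since $L_k/L_{k+1}\cong\O_D(-1)$, the object $J_k$ is also the left mutation of $\O_D(-1)$. So there is a triangle
$$\O_D(-1)\to J_k\to W,\qquad W\in\mathcal N.$$
For $l>k$ the degree $L_l\cdot D$ is $-1-D^2$ or $-2-D^2$, and is nonnegative. Hence
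$$\Hom^*(L_l,W)=\Hom^{*+1}(L_l,\O_D(-1))$$
is concentrated in degree zero. Any $W\in\mathcal N$ is an iterated extension of the objects $\Hom^*(L_l,W)\otimes J_l$ with $l>k$. Thus $J_k$ is an iterated extension of $\O_D(-1)$ and the sheaves $J_l$, which completes the induction.

By Lemma \ref{lem-serre}, the object $E$ attached to $L_k[1]$ satisfies $E^\vee=J_k^\vee\otimes\omega_S[1]$. This lies in $D^{\leq0}$, and its cohomology in degree zero is the torsion sheaf $\mathcal Ext^1(J_k,\omega_S)$.
\end{proof}

\begin{theorem}\label{thm-1}
Every smooth projective toric surface has a tilting bundle $T$ such that $\Ext^{>0}(T,T\otimes L)=0$ for every nef line bundle $L$.
\end{theorem}
\begin{proof}
Successively contract $(-1)$-curves whose rays lie strictly between $v_{j+1}$ and $v_N$, until none is left. This gives $\pi:S\to S'$, where $S'$ satisfies the hypothesis of Lemma \ref{lem-lower}. Let $P'$ be the first member of the resulting ladder on $S'$.

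A regular ladder satisfying \eqref{eq-strict} gives another one on the blowup of a point. Indeed, let $e$ be the exceptional curve. By the blowup formula \cite{Orlov} we may pull back all the $F_i$ and append $\O_e(-1)[1]$. The triangles \eqref{eq-mutation} pull back, so the old members retain their properties. By Lemma \ref{lem-serre} the new member has $E=\O_e[-1]$, and $E^\vee=\O_e(-1)$ is a torsion sheaf.

We obtain a regular ladder on $S$ that satisfies \eqref{eq-strict} and begins with $\pi^*P'$. The map $\pi$ is an isomorphism near $D_1,\dots,D_j$, so $\pi^*P'$ is an iterated extension of the bundles $L_0,\dots,L_j$ of $S$. Lemma \ref{lem-upper}, applied on $S$, and Proposition \ref{prop-first} give $\Ext^2(T,T\otimes M_L)=0$ for all nef $L$. We conclude by \eqref{eq-shift}.
\end{proof}

\subsection{Semiprojective toric varieties}

\begin{theorem}\label{thm-2}
Let $X$ be a smooth semiprojective toric variety whose core $S$ is an irreducible surface, or more generally a product of toric surfaces. Then $X$ has a tilting bundle.
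\end{theorem}
\begin{proof}
Let $\tau$ be the cone of $S$, with generators $u_1,\dots,u_r$. The fan has convex support of full dimension. Every fixed point lies in $S$, so every maximal cone contains $\tau$. Hence $X$ is the total space $p:X\to S$ of a sum $N_1\oplus\dots\oplus N_r$ of line bundles, one for each $u_i$.

Let $C$ be an invariant curve in $S$ and let $\sigma,\sigma'$ be the maximal cones of its fixed points. Expand the generator of $\sigma'$ not in $\sigma$ in the basis of $\sigma$. The coefficient of $u_i$ is $-N_i\cdot C$. The facet of $\sigma$ opposite to $u_i$ lies on the boundary of the support, so this coefficient is nonnegative by convexity. Thus every $N_i^{-1}$ is nef.

Take $T$ as in Theorem \ref{thm-1}. On a product take the external product of such bundles, which has the same property by the K\"unneth formula. Then
$$\Ext^{>0}(p^*T,p^*T)=\bigoplus_{a_1,\dots,a_r\geq0}\Ext^{>0}(T,T\otimes N_1^{-a_1}\otimes\dots\otimes N_r^{-a_r})=0.$$
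Since $p$ is affine, $p^*T$ generates $D(X)$.
\end{proof}

\subsection{Examples}

\begin{example}[Failure of pulled back bundles]
Let $S$ have the rays $\pm(1,0)$, $\pm(2,1)$, $\pm(1,1)$, $\pm(0,1)$. It maps to the plane with rays $(1,0),(0,1),(-1,-1)$, and we let $H$ be the pullback of a line. The rays $\pm(2,1)$ give a fibration $f:S\to\P^1$ whose fibers have $H$-degree two. Then $R^1f_*\O(-H)\neq0$, so
$$\Ext^1(\O(H),f^*\O(m))\neq0\qquad\text{for }m\gg0.$$
Hence no bundle containing the pullback of Beilinson's bundle satisfies Theorem \ref{thm-1}.
\end{example}

\begin{example}[Calabi--Yau total spaces]
Suppose that $N_1\otimes\dots\otimes N_r=\omega_S$ in the proof of Theorem \ref{thm-2}. Our bundle has a line bundle as a summand. By \cite[Theorem 1.3]{HN}, the algebra $\End(p^*T)$ is then a noncommutative crepant resolution of $H^0(X,\O_X)$. A single bundle $T$ serves for all decompositions of $-K_S$ into nef classes.
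\end{example}

\section{Tilting bundles on flips}\label{sec-flips}

Let $X\to\P^n$ be a composition of blowups along smooth connected centers that have tilting bundles. Fix finitely many smooth rational curves in $X$, each of which embeds into $\P^n$ and is not contained in the exceptional locus. We write $C$ for any one of them, and identify it with its images in the intermediate blowups.

\subsection{Balancing along curves}

\begin{proposition}\label{prop-balanced}
The variety $X$ has a tilting bundle $T$ such that $T|_C$ is a sum of copies of $\O_C$ and $\O_C(-1)$ for each of the given curves with $K_X\cdot C\geq0$.
\end{proposition}
\begin{proof}
On each intermediate variety $Y$ we construct a regular ladder with $F_0=\O$ such that, with $G_i=(E_i\otimes\omega_Y)^\vee$,
\begin{equation}\label{eq-curve}
H^{>0}(C,F_i|_C)=0=H^{>0}(C,G_i|_C\otimes\O_C(-1))\qquad\text{for all }i\geq1.
\end{equation}
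On $\P^n$ take $F_i=\Omega^i(i)[i]$. Then $E_i=\O(i)$ and $G_i=\O(n+1-i)$, so \eqref{eq-curve} holds.

\smallskip

Let $\pi:Y'\to Y$ be the next blowup, with center $Z$ of codimension $c$ and exceptional divisor $\rho:R\to Z$. Let $T_Z$ be a tilting bundle and $H$ an ample line bundle on $Z$. Put $\O_R(1)=\O(-R)|_R$ and consider the sheaves
$$W_a=\rho^*(T_Z\otimes H^{m_a})\otimes\O_R(a),\qquad 0\leq a\leq c-2,$$
on $Y'$, where $0\ll m_0\ll\dots\ll m_{c-2}$. By \cite{Orlov} they are pretilting and
$$D(Y')=\langle\pi^*D(Y),W_0,\dots,W_{c-2}\rangle.$$
For $a<b$ the complex $R\Hom(W_a,W_b)$ is an extension of
$$R\Gamma(Z,T_Z^\vee\otimes T_Z\otimes H^{m_b-m_a}\otimes\operatorname{Sym}^{b-a-\epsilon}N_{Z/Y}^\vee)[-\epsilon],\qquad\epsilon=0,1.$$
By Serre vanishing it lies in degrees $0$ and $1$. Lemma \ref{lem-extension}, applied in the reverse order, gives a pretilting sheaf $W$ that is filtered by the $W_a$ and generates the same category.

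Each $W_a$ is globally generated and has no higher cohomology. Its restriction to $C$ is a sheaf of finite length, because $C\not\subset R$. The map $\rho_*W_a\to\rho_*(W_a|_C)$ is onto, because $W_a$ is relatively globally generated and $C\cap R$ embeds into $Z$. For large $m_a$ it follows that $H^0(W_a)\to H^0(W_a|_C)$ is onto. All these properties pass to the extension $W$.

Put $U=\ker(H^0(W)\otimes\O\to W)$. Mutating $W$ to the left of $\O$ shows that
$$\O,\ U,\ \pi^*F_1,\ \dots,\ \pi^*F_s$$
is a ladder on $Y'$. For the member $U$ we have $E=W[-1]$. The sheaf $W$ is filtered by vector bundles on $R$, and hence so is $E^\vee$. Thus $E^\vee\in D^{\leq0}$ and $G|_C$ is a sheaf of finite length. Also $H^1(C,U|_C)$ is the cokernel of $H^0(W)\to H^0(W|_C)$, which is zero.

The functor $\pi^*$ is fully faithful, so by Lemma \ref{lem-serre} the object $G$ attached to $\pi^*F_i$ is $\pi^*G_i$. These members therefore remain regular, and their restrictions to $C$ are unchanged. This completes the construction.

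\smallskip

Let $T=\bigoplus V_i$ be the tilting bundle of the final ladder, and suppose $K_X\cdot C\geq0$. Since $E_i^\vee=G_i\otimes\omega_X$, we get $H^{>0}(C,E_i^\vee|_C(-1))=0$ from \eqref{eq-curve}. Starting from $V_0=\O$, the triangles \eqref{eq-triangles} give by induction
$$H^1(C,V_i|_C)=0=H^1(C,V_i^\vee|_C(-1)).$$
The first vanishing says that the summands of $V_i|_C$ have degree at least $-1$, and the second that they have degree at most $0$.
\end{proof}

\subsection{Crossing the flip}

Now let $n\geq3$ and suppose that the curves are disjoint with normal bundle $\O(-1)^{n-1}$, so that $K_X\cdot C=n-3$. Let $q:\widetilde X\to X$ be their blowup. The flip $X^+$ is the target of the map $p:\widetilde X\to X^+$ that contracts each divisor $C\times\P^{n-2}$ onto $\Pi_C\cong\P^{n-2}$. Thus $p$ is a blowup in codimension two, and $\omega_{X^+}^{-1}$ restricts to $\O(n-3)$ on $\Pi_C$.

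By \cite{BO,BFR}, the functor $\Phi=p_*q^*$ is fully faithful, and the right orthogonal of its image has the full exceptional collection formed by $\O_{\Pi_C}(3-n),\dots,\O_{\Pi_C}(-1)$ for all $C$. Twisting this collection by $\omega_{X^+}^{-1}$ gives
\begin{equation}\label{eq-flip}
D(X^+)=\langle\Phi D(X),Q_1,\dots,Q_t\rangle,
\end{equation}
where the $Q_i$ are the sheaves $\O_{\Pi_C},\dots,\O_{\Pi_C}(n-4)$.

\begin{theorem}\label{thm-3}
Let $X\to\P^n$, $n\geq3$, be a composition of blowups along smooth centers that have tilting bundles. Let $X^+$ be a projective variety obtained from $X$ by flipping disjoint smooth rational curves with normal bundle $\O(-1)^{n-1}$. Suppose that each curve embeds into $\P^n$ and is not contained in the exceptional locus. Then $X^+$ has a tilting bundle.
\end{theorem}
\begin{proof}
Take $T$ from Proposition \ref{prop-balanced}. For $x\in\Pi_C$ the fiber $\ell=p^{-1}(x)$ maps isomorphically to $C$. The complex $p^*\O_x$ has cohomology $\O_\ell$ in degree $0$ and $\O_\ell(-1)$ in degree $-1$. So the derived fiber of $\Phi T$ at $x$ is an extension of $R\Gamma(T|_C)$ and $R\Gamma(T|_C(-1))[1]$. Both lie in degree zero, and therefore $\Phi T$ is a vector bundle.

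Put $F_0=\Phi T$. For $i\geq1$ let $Q_i'$ be the left mutation of $Q_i$ through the preceding components of \eqref{eq-flip}, and put $F_i=Q_i'[-2]$. This is a ladder with $E_i=Q_i[-2]$. Since $\Pi_C$ has codimension two, $E_i^\vee$ is a sheaf. By Proposition \ref{prop-gluing} it remains to show that $Q_i'\in D^{\leq-2}$.

Let $Q_i''$ be the right mutation of $Q_i$ through $Q_{i+1},\dots,Q_t$. Both $Q_i'$ and $Q_i''\otimes\omega_{X^+}[n]$ are right orthogonal to all components other than $Q_i$, and $\Hom^*(Q_i,-)$ sends both to $\C$ in degree zero. These conditions determine an object, so the two are isomorphic.

The right mutation of $W\in D^{\leq a}$ through an exceptional sheaf $Q$ is the fiber of $W\to\Hom^*(W,Q)^*\otimes Q$, and lies in $D^{\leq a+1}$. At most $n-4$ of the later $Q_k$ meet the support of $Q_i$. Hence $Q_i''\in D^{\leq n-4}$ and $Q_i'\in D^{\leq-4}$.
\end{proof}

\begin{example}
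Let $X$ be the blowup of $\P^4$ at eight general points. Flipping the $28$ lines through two of the points and the $8$ rational normal quartics through seven of them gives a Fano fourfold of Picard rank nine \cite{CCF}. By Theorem \ref{thm-3} it has a tilting bundle. The pullback of Beilinson's bundle cannot be carried across these flips, since its summands have degrees from $0$ to $16$ on the quartics.
\end{example}

\begin{remark}
By \cite[Theorem 1.1]{Bak}, the variety $X^+$ may be blown up further along centers with tilting bundles. We do not know how to perform a second round of flips, because we have not recovered condition \eqref{eq-curve} on $X^+$. Nor do we know whether Theorem \ref{thm-1} holds in higher dimension, where \eqref{eq-shift} no longer reduces the problem to top cohomology.
\end{remark}

\end{document}
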